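\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathrsfs,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\hF}{\widehat{\mathbb{F}}}
\newcommand{\KK}{\mathscr{K}\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Obs}{Obs}

\title{\textbf{A short proof of the Baum-Connes property\\ for a quantum semi-direct product}}
\author{Claude}
\date{Autonomous unpublished manuscript}

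\begin{document}
\maketitle

\begin{abstract}
Let $\FF=\Gamma\ltimes\GG$ be a quantum semi-direct product with torsion-free dual. A theorem of R.~Martos reduces the Baum-Connes property for $\hF$ to the same property for $\Gamma$ and $\hG$. We give a short proof which needs no partial descent functor, no fusion rules and no general induction theory for quantum groups. The obstruction for $\Gamma$ with coefficients in $\hG\ltimes A$ is written as the $K$-theory of a single crossed product by $\hF$, and the theorem follows from computations with two explicit coefficient algebras. We also show that the ``only if'' part cannot be read one coefficient algebra at a time, and we prove the equivalence which does hold for a fixed algebra.
\end{abstract}

\section{\textsc{Introduction}}

The Baum-Connes conjecture with coefficients, called the \emph{Baum-Connes property} below, predicts that the assembly map $K^{top}_*(\Gamma;A)\to K_*(\Gamma\ltimes A)$ is bijective for a countable group $\Gamma$ and a $\Gamma$-$C^*$-algebra $A$ \cite{BCH}. It fails for some groups \cite{HLS}, so one wants to know which constructions preserve it. R.~Meyer and R.~Nest \cite{MN} described the assembly map through a complementary pair of subcategories of the equivariant Kasparov category. This description also makes sense for torsion-free discrete quantum groups \cite{Meyer,Voigt}.

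For classical groups, semi-direct products were treated by J.~Chabert \cite{Chabert}, and extensions by H.~Oyono-Oyono \cite{Oyono} and by J.~Chabert and S.~Echterhoff \cite{CE}. A categorical proof is given in \cite[Section 10]{MN}; for recent work see \cite{MeyerExt,Zhang}. The quantum case is due to R.~Martos \cite[Theorem 3.2.5]{Martos}, who later showed that the property passes to all discrete quantum subgroups \cite{Martos2}.

\bigskip
The purpose of this article is to give a short proof of Martos's theorem. Let $\FF=\Gamma\ltimes\GG$ be S.~Wang's semi-direct product \cite{Wang}, with $\Gamma$, $\hG$ and $\hF$ torsion-free. We prove two statements (Theorem \ref{theo.main}). First, if $A$ is an $\hF$-$C^*$-algebra and $\hG$ satisfies the Baum-Connes property with coefficients in $A$, then $\hF$ satisfies it with coefficients in $A$ if and only if $\Gamma$ satisfies it with coefficients in $\hG\ltimes A$. Second, $\hF$ satisfies it with all coefficients if and only if $\Gamma$ and $\hG$ do.

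These contain both implications proved in \cite{Martos}. The statement printed there fixes $A$ on both sides of the equivalence, but its proof of the passage from $\hF$ to $\hG$ assumes the property for $\hF$ with all coefficients. With a single $A$ that passage is false, already for classical groups (Proposition \ref{pro.example}). It becomes true when $\hF$ is tested on the two algebras $A$ and $c_0(\Gamma)\otimes A$ (Corollary \ref{cor.fixed}).

The proof in \cite{Martos} lifts $A\mapsto\hG\ltimes A$ to a triangulated functor $\KK^{\hF}\to\KK^\Gamma$ and builds a morphism comparing the two localizations. It computes the fusion rules of $\FF$ and the co-multiplication of $\hF$ in order to identify $\hG\ltimes c_0(\hF)$ equivariantly. For the converse it uses divisible subgroups and the induction and imprimitivity theory of S.~Vaes \cite{Vaes}. None of these steps is needed here. If $Q$ is the cone of the Dirac morphism of $\Gamma$, then the obstruction for $\Gamma$ with coefficients in $\hG\ltimes A$ is
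\[
K_*\big(\hF\ltimes(Q\otimes A)\big).
\]
This is a homological functor of $A$, so it can be studied on generators, and no Kasparov cycle has to be descended to $\KK^\Gamma$. For the converse we write down two coefficient algebras by hand. The computations are short because actions are treated as modules over the Hopf algebra $\Pol(\FF)$.

\bigskip
Several ideas are borrowed. The combination of associativity of crossed products with the going-down principle \cite{CEO} is the classical strategy, and it is also that of \cite{Martos}, where quantum associativity is likewise deduced from conditional expectations. Obstruction functors, and the remark that partial crossed products of induced algebras are induced, come from \cite{MN}. Pulling back the Dirac morphism of a quotient group appears in \cite{EM}. Our two coefficient algebras are concrete forms of the usual induced algebras, and Proposition \ref{pro.example} is modelled on the example in \cite{MeyerExt}. No result of \cite{Martos} or \cite{Martos2} is used.

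\section{\textsc{Preliminary results}}

This section contains only standard material.

\subsection{Notations and conventions}

Discrete (quantum) groups are countable and $C^*$-algebras are separable. For $C^*$-algebras, the symbols $\otimes$, $\bigoplus$ and $\ltimes$ denote the minimal tensor product, the $c_0$-direct sum and the reduced crossed product. For a compact quantum group $\GG$ \cite{Woronowicz}, let $\Pol(\GG)$ be the Hopf $*$-algebra spanned by the coefficients of the irreducible unitary representations $w=(w_{ij})$. Its co-multiplication is $\Delta(x)=x_{(1)}\otimes x_{(2)}$, its antipode is $S$ and its Haar state is $h_\GG$.

An action $\delta:A\to M(c_0(\hG)\otimes A)$ has one matrix component $\delta^w(a)=(a\tl w_{ij})_{ij}$ for each irreducible $w$. This makes $A$ a unital right $\Pol(\GG)$-module such that
\begin{equation}\label{eq.module}
(ab)\tl x=(a\tl x_{(1)})(b\tl x_{(2)}),\qquad (a\tl x)^*=a^*\tl S(x)^*.
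\end{equation}
Conversely, every such module structure on a $C^*$-algebra is an action. Indeed, \eqref{eq.module} says that each $\delta^w$ is a $*$-homomorphism, the module law is the co-action identity, and the density condition follows from $\sum_i(a\tl S(w_{ki}))\tl w_{ij}=\delta_{kj}a$. For a classical group $\Gamma$ the Hopf algebra is $\mathbb{C}[\Gamma]$, so automorphisms are written on the right, as $a\tl\gamma$.

The algebra $c_0(\hG)$ is the completion of the $*$-algebra $c_c(\hG)$ of linear forms on $\Pol(\GG)$ supported on finitely many irreducible representations. Its operations and its $\hG$-action are
\[
fg=(f\otimes g)\Delta,\qquad f^*(x)=\overline{f(S(x)^*)},\qquad (f\tl x)(y)=f(xy).
\]
Seen as an element of $c_c(\hG)$, the Haar state is a projection, which we call $p$. Its invariance and the orthogonality relations give
\begin{equation}\label{eq.p}
fp=f(1)p,\qquad p\tl\Pol(\GG)=c_c(\hG).
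\end{equation}

\subsection{Quantum crossed products}

For a $\hG$-$C^*$-algebra $A$, let $\Pol(\GG)\#A$ be the algebraic tensor product, with elements written $xa$. It is a $*$-algebra for the commutation rule
\begin{equation}\label{eq.comm}
ax=x_{(1)}(a\tl x_{(2)}),\qquad\text{equivalently}\qquad a\tl x=S(x_{(1)})\,a\,x_{(2)}.
\end{equation}
Put $E(xa)=h_\GG(x)a$. Completing for the inner product $E(y^*z)$ gives the Hilbert module $L^2(\GG)\otimes A$, on which left multiplication is the regular representation. Thus $\hG\ltimes A$ is the completion of $\Pol(\GG)\#A$ for the norm
\begin{equation}\label{eq.norm}
\|y\|^2=\sup\big\{\|E(z^*y^*yz)\|\ :\ z\in\Pol(\GG)\#A,\ \|E(z^*z)\|\leq1\big\}.
\end{equation}
It is clear from the regular representation that $\hG\ltimes(\cdot)$ commutes with direct sums, and that $\hG\ltimes(C\otimes A)=C\otimes(\hG\ltimes A)$ when $\hG$ acts on $A$ only.

The map $E$ extends to a faithful conditional expectation $\hG\ltimes A\to A$, namely the average of the dual action. Conversely, suppose that $\Pol(\GG)\#A$ is a dense $*$-subalgebra of a $C^*$-algebra $D$ and that $E$ extends to a faithful conditional expectation $D\to A$. Then $D$ acts faithfully on the associated Hilbert module, so its norm is \eqref{eq.norm} and $D=\hG\ltimes A$.

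\subsection{The Baum-Connes property for discrete quantum groups}\label{sec.BC}

The Kasparov category $\KK^{\hG}$ is triangulated, its exact triangles being those isomorphic to mapping cone triangles. Restriction and descent are triangulated functors which preserve countable direct sums. We use the universal property \cite[Theorem 4.4]{NV} in the following form. The canonical functor from $\hG$-$C^*$-algebras to $\KK^{\hG}$ is homotopy invariant, split exact, and inverts inclusions of invariant full hereditary subalgebras; every functor into an additive category with these three properties factors uniquely through it.

Let $\hG$ be torsion-free. Let $\sL_{\hG}$ be the localizing subcategory generated by the algebras $c_0(\hG)\otimes C$, with $C$ carrying the trivial action. Let $\sN_{\hG}$ consist of the objects which are non-equivariantly $KK$-equivalent to $0$. These subcategories are complementary \cite{Meyer}, \cite[Section 5]{Voigt}. In particular, each $A$ lies in an exact triangle
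\[
\Sigma N(A)\longrightarrow L(A)\longrightarrow A\longrightarrow N(A),\qquad L(A)\in\sL_{\hG},\quad N(A)\in\sN_{\hG},
\]
which is unique up to isomorphism. The assembly map is $K_*(\hG\ltimes L(A))\to K_*(\hG\ltimes A)$. By the long exact sequence, $\hG$ satisfies the Baum-Connes property with coefficients in $A$ exactly when the \emph{obstruction group}
\[
\Obs(\hG;A):=K_*\big(\hG\ltimes N(A)\big)
\]
vanishes. This group is zero for $A\in\sL_{\hG}$, and it equals $K_*(\hG\ltimes A)$ for $A\in\sN_{\hG}$. So the property holds with all coefficients if and only if $K_*(\hG\ltimes A)=0$ for all $A\in\sN_{\hG}$.

For a classical torsion-free group $\Gamma$, this assembly map is the usual one \cite[Theorem 5.2]{MN}. Moreover, if $Q:=N(\mathbb{C})\in\KK^\Gamma$, then $N(D)\cong Q\otimes D$ for every $\Gamma$-$C^*$-algebra $D$ \cite[Theorem 4.7]{MN}, so that
\begin{equation}\label{eq.Q}
\Obs(\Gamma;D)\cong K_*\big(\Gamma\ltimes(Q\otimes D)\big).
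\end{equation}
The next lemma is the simplest case of the going-down principle \cite{CEO}, \cite[Theorem 9.3]{MN}.

\begin{lem}\label{lem.down}
If $\Gamma$ is torsion-free and $D$ is a $\Gamma$-$C^*$-algebra with $K_*(D)=0$, then $K_*(\Gamma\ltimes D)\cong\Obs(\Gamma;D)$.
\end{lem}
\begin{proof}
It suffices to show that $K^{top}_*(\Gamma;D)=0$. This group is the direct limit of the groups $KK^\Gamma_*(C_0(X),D)$ over the Rips complexes $X$ of $\Gamma$. The simplices of $X$ are permuted freely, with finitely many orbits. Hence $C_0(X)$ is built by finitely many equivariantly semi-split extensions from algebras $c_0(\Gamma)\otimes C_0(\mathbb{R}^n)$. For these, $KK^\Gamma_*(c_0(\Gamma)\otimes C_0(\mathbb{R}^n),D)\cong K_{*+n}(D)=0$. The six-term exact sequences give the result.
\end{proof}

\section{\textsc{Quantum semi-direct product}}

Let $\alpha$ be an action of a discrete group $\Gamma$ on $\Pol(\GG)$ by Hopf $*$-automorphisms; these preserve $h_\GG$. The semi-direct product $\FF=\Gamma\ltimes_\alpha\GG$ \cite{Wang} is given by
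\[
\Pol(\FF)=\bigoplus_{\gamma\in\Gamma}\gamma\Pol(\GG),\qquad \gamma x\gamma^{-1}=\alpha_\gamma(x),\qquad h_\FF(\gamma x)=\delta_{\gamma,e}\,h_\GG(x),
\]
where the $\gamma$ are group-like unitaries and $\Pol(\GG)$ is a Hopf $*$-subalgebra. The irreducible representations of $\FF$ are the matrices $(\gamma w_{ij})$.

The identities \eqref{eq.module} need only be checked on generators of $\Pol(\FF)$, since $\Delta$ and $x\mapsto S(x)^*$ are multiplicative. Hence an $\hF$-action is the same as a $\hG$-action together with a $\Gamma$-action such that
\begin{equation}\label{eq.compat}
(a\tl\gamma)\tl x=(a\tl\alpha_\gamma(x))\tl\gamma\qquad(\gamma\in\Gamma,\ x\in\Pol(\GG)).
\end{equation}
For example, if $B$ is a $\Gamma$-$C^*$-algebra and $A$ is an $\hF$-$C^*$-algebra, then $B\otimes A$ is an $\hF$-$C^*$-algebra, with $\Gamma$ acting diagonally and $\hG$ acting on $A$ only.

\begin{lem}\label{lem.tensor}
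Let $B$ be a $\Gamma$-$C^*$-algebra.
\begin{enumerate}[i)]
\item For every $\hF$-$C^*$-algebra $A$, conjugation makes $\hG\ltimes A$ a $\Gamma$-$C^*$-algebra, and
\[
\hF\ltimes A\cong\Gamma\ltimes(\hG\ltimes A),\qquad \hF\ltimes(B\otimes A)\cong\Gamma\ltimes\big(B\otimes(\hG\ltimes A)\big).
\]
\item $A\mapsto B\otimes A$ defines a triangulated functor $\KK^{\hF}\to\KK^{\hF}$ which preserves countable direct sums.
\end{enumerate}
\end{lem}
\begin{proof}
i) In $\Pol(\FF)\#A$ we have $\gamma^{-1}(xa)\gamma=\alpha_{\gamma^{-1}}(x)(a\tl\gamma)$. So conjugation preserves $\Pol(\GG)\#A$ and satisfies $E(\gamma^{-1}y\gamma)=E(y)\tl\gamma$. By \eqref{eq.norm} it extends to $\hG\ltimes A$. Now $\Pol(\FF)\#A=\bigoplus_\gamma\gamma(\Pol(\GG)\#A)$ is a dense $*$-subalgebra of $\Gamma\ltimes(\hG\ltimes A)$. The composition of the faithful expectations
\[
\Gamma\ltimes(\hG\ltimes A)\longrightarrow\hG\ltimes A\longrightarrow A
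\]
is faithful and sends $\gamma xa$ to $h_\FF(\gamma x)a$. This gives the first isomorphism. For the second, apply the first to $B\otimes A$; the identification $\hG\ltimes(B\otimes A)=B\otimes(\hG\ltimes A)$ is $\Gamma$-equivariant by the formula for conjugation.

ii) Tensoring with $B$ preserves equivariant homotopies, split extensions and inclusions of invariant full hereditary subalgebras. By the universal property it induces a functor on $\KK^{\hF}$. It also commutes with suspensions, mapping cones and direct sums, through the usual isomorphisms, which are equivariant.
\end{proof}

\subsection{Two coefficient algebras}

The first algebra is $c_0(\hG)$. The formula $f\tl\gamma:=f\circ\alpha_\gamma$ defines an action of $\Gamma$ on it which fixes $p$. Condition \eqref{eq.compat} holds, since both sides send $y$ to $f(\alpha_\gamma(xy))$. So $c_0(\hG)$ is an $\hF$-$C^*$-algebra.

The second is attached to a $\hG$-$C^*$-algebra $B$. Let $I(B):=\bigoplus_{\gamma\in\Gamma}B_\gamma$ be a direct sum of copies $B_\gamma=\{b_\gamma:b\in B\}$ of $B$, and put
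\[
b_\gamma\tl\mu:=b_{\gamma\mu},\qquad b_\gamma\tl x:=(b\tl\alpha_\gamma(x))_\gamma\qquad(\mu\in\Gamma,\ x\in\Pol(\GG)).
\]
Again \eqref{eq.compat} holds. Conversely, suppose that an $\hF$-$C^*$-algebra $A$ has a $\hG$-invariant ideal $B$ with $A=\bigoplus_\gamma B\tl\gamma$. Then $b_\gamma\mapsto b\tl\gamma$ is an equivariant isomorphism $I(B)\cong A$, by \eqref{eq.compat}. In this case we say that $A$ is \emph{induced} from $B$.

\begin{lem}\label{lem.coef}
The following hold.
\begin{enumerate}[i)]
\item For a $\hG$-$C^*$-algebra $B$, we have $\hG\ltimes I(B)\cong c_0(\Gamma)\otimes(\hG\ltimes B)$, with $\Gamma$ acting by translation on the first factor. Hence $K_*(\hF\ltimes I(B))\cong K_*(\hG\ltimes B)$.
\item For a $C^*$-algebra $C$, we have $c_0(\hF)\otimes C\cong I(c_0(\hG)\otimes C)$. As a $\hG$-$C^*$-algebra, this is a direct sum of copies of $c_0(\hG)\otimes C$.
\item For a $\Gamma$-$C^*$-algebra $B$, we have $K_*\big(\hF\ltimes(B\otimes c_0(\hG))\big)\cong K_*(\Gamma\ltimes B)$.
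\end{enumerate}
\end{lem}
\begin{proof}
i) We have $\hG\ltimes I(B)=\bigoplus_\gamma\hG\ltimes B_\gamma$, and conjugation by $\gamma$ carries $\hG\ltimes B_e$ onto $\hG\ltimes B_\gamma$. This gives the first claim. The second follows from Lemma \ref{lem.tensor} i) and $\Gamma\ltimes c_0(\Gamma)\cong\mathcal{K}(\ell^2(\Gamma))$.

ii) We may take $C=\mathbb{C}$. The forms supported on $\Pol(\GG)$ make up the $\hG$-invariant ideal $c_0(\hG)$ of $c_0(\hF)$. Translation by $\gamma$ carries it onto the ideal of forms supported on $\gamma^{-1}\Pol(\GG)$, so $c_0(\hF)$ is induced from $c_0(\hG)$. The summand $c_0(\hG)_\gamma$ is $\hG$-equivariantly isomorphic to $c_0(\hG)$ through $f_\gamma\mapsto f\circ\alpha_\gamma$, by \eqref{eq.compat} for $c_0(\hG)$.

iii) Let $T:=\hG\ltimes c_0(\hG)$. By \eqref{eq.p} and \eqref{eq.comm},
\[
p\,(xf)\,p=f(1)\,x_{(1)}(p\tl x_{(2)})\,p=f(1)\,x_{(1)}h_\GG(x_{(2)})\,p=f(1)h_\GG(x)\,p,
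\]
so $pTp=\mathbb{C}p$. The closed ideal generated by $p$ contains every $S(x_{(1)})\,p\,x_{(2)}=p\tl x$. It therefore contains $c_0(\hG)$, and so it is all of $T$. Since $p$ is $\Gamma$-invariant, $B\cong B\otimes p$ is an invariant full hereditary subalgebra of $B\otimes T$. Thus $K_*(\Gamma\ltimes B)\cong K_*(\Gamma\ltimes(B\otimes T))$, and Lemma \ref{lem.tensor} i) applies.
\end{proof}

\subsection{The Baum-Connes property}

From now on $\Gamma$, $\hG$ and $\hF$ are torsion-free, and $L$, $N$ refer to $\hF$.

\begin{theo}\label{theo.main}
Let $\FF=\Gamma\ltimes_\alpha\GG$ be a quantum semi-direct product with $\Gamma$, $\hG$ and $\hF$ torsion-free.
\begin{enumerate}[i)]
\item Let $A$ be an $\hF$-$C^*$-algebra such that $\hG$ satisfies the Baum-Connes property with coefficients in $A$. Then
\[
\Obs(\hF;A)\cong\Obs(\Gamma;\hG\ltimes A).
\]
In particular, $\hF$ satisfies the Baum-Connes property with coefficients in $A$ if and only if $\Gamma$ satisfies it with coefficients in $\hG\ltimes A$.
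\item $\hF$ satisfies the Baum-Connes property with all coefficients if and only if $\Gamma$ and $\hG$ do.
\end{enumerate}
\end{theo}
\begin{proof}
i) Restriction maps $\sN_{\hF}$ into $\sN_{\hG}$. By Lemma \ref{lem.coef} ii) it also maps $\sL_{\hF}$ into $\sL_{\hG}$. So the triangle $L(A)\to A\to N(A)$ serves for $\hG$ as well, and for any $A$ we have
\begin{equation}\label{eq.res}
\Obs(\hG;A)\cong K_*(\hG\ltimes N(A)).
\end{equation}
By hypothesis this group is zero. Lemmas \ref{lem.tensor} i) and \ref{lem.down} then give
\[
\Obs(\hF;A)\cong K_*\big(\Gamma\ltimes(\hG\ltimes N(A))\big)\cong\Obs\big(\Gamma;\hG\ltimes N(A)\big).
\]
It remains to replace $N(A)$ by $A$ in the last term. For an $\hF$-$C^*$-algebra $X$, put
\[
\Phi(X):=K_*\big(\hF\ltimes(Q\otimes X)\big).
\]
By \eqref{eq.Q} and Lemma \ref{lem.tensor} i), $\Phi(X)\cong\Obs(\Gamma;\hG\ltimes X)$. By Lemma \ref{lem.tensor} ii), $\Phi$ is a homological functor on $\KK^{\hF}$ which preserves countable direct sums. If $X=c_0(\hF)\otimes C$, then $\hG\ltimes X\in\sL_\Gamma$ by Lemma \ref{lem.coef} i) and ii), so $\Phi(X)=0$. Hence $\Phi$ vanishes on $\sL_{\hF}$. In particular $\Phi(L(A))=0$, and therefore $\Phi(N(A))\cong\Phi(A)$.

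ii) The ``if'' part follows from i). Conversely, assume that $K_*(\hF\ltimes X)=0$ for all $X\in\sN_{\hF}$. If $B\in\sN_{\hG}$, then $I(B)\in\sN_{\hF}$, because its underlying $C^*$-algebra is $c_0(\Gamma)\otimes B$. So $K_*(\hG\ltimes B)=0$ by Lemma \ref{lem.coef} i). If $B\in\sN_\Gamma$, then $B\otimes c_0(\hG)\in\sN_{\hF}$. So $K_*(\Gamma\ltimes B)=0$ by Lemma \ref{lem.coef} iii).
\end{proof}

\begin{rem}
Assertion ii) can be proved without $\Phi$ and without Lemma \ref{lem.tensor} ii). If $\Gamma$ and $\hG$ satisfy the property with all coefficients and $A\in\sN_{\hF}$, then $K_*(\hG\ltimes A)=0$, and so $K_*(\hF\ltimes A)\cong\Obs(\Gamma;\hG\ltimes A)=0$ by Lemmas \ref{lem.tensor} i) and \ref{lem.down}.
\end{rem}

\subsection{Fixed coefficients}

This last subsection is not needed for Theorem \ref{theo.main}. It settles what happens to the converse when $A$ is fixed.

\begin{cor}\label{cor.fixed}
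For an $\hF$-$C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}[i)]
\item $\hF$ satisfies the Baum-Connes property with coefficients in $A$ and in $c_0(\Gamma)\otimes A$.
\item $\Gamma$ satisfies it with coefficients in $\hG\ltimes A$, and $\hG$ satisfies it with coefficients in $A$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{theo.main} i), it suffices to show that $\Obs(\hF;c_0(\Gamma)\otimes A)\cong\Obs(\hG;A)$. The functor $c_0(\Gamma)\otimes(\cdot)$ preserves $\sN_{\hF}$. The algebra $c_0(\Gamma)\otimes I(B)$ is induced from $c_0(\Gamma)\otimes B_e$, where $\hG$ acts on the second factor only. So this functor also preserves $\sL_{\hF}$, by Lemmas \ref{lem.coef} ii) and \ref{lem.tensor} ii). Hence $N(c_0(\Gamma)\otimes A)\cong c_0(\Gamma)\otimes N(A)$. The latter is induced from $\delta_e\otimes N(A)\cong N(A)$. Now apply Lemma \ref{lem.coef} i) and \eqref{eq.res}.
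\end{proof}

The second coefficient algebra in condition i) cannot be dropped.

\begin{pro}\label{pro.example}
There are a countable torsion-free group $G$ and a $(\mathbb{Z}\times G)$-$C^*$-algebra $A$ such that $\mathbb{Z}\times G$ satisfies the Baum-Connes property with coefficients in $A$, while $G$ does not.
\end{pro}
\begin{proof}
Let $G$ be a countable torsion-free group which fails the Baum-Connes property for some coefficients. The groups of \cite[Corollary 3.3]{Osajda}, for which the failure comes from \cite{HLS}, are examples. They are direct limits of finitely presented graphical small cancellation groups, and these are torsion-free \cite{Ollivier}. The coefficients may be taken separable, since both sides of the assembly map commute with directed unions of invariant subalgebras. So there is $B\in\sN_G$ with $M:=K_*(G\ltimes B)\neq0$.

Let $\theta=(1+\sqrt5)/2$. Let $D$ be the stable AF-algebra with ordered group $K_0(D)=\mathbb{Z}[\theta]\subset\mathbb{R}$. By Elliott's classification theorem (see \cite[Section 7]{Blackadar}), multiplication by the positive unit $\theta$ is induced by an automorphism of $D$. Let $\mathbb{Z}$ act on $D$ by this automorphism, and put $A:=D\otimes B\in\sN_{\mathbb{Z}\times G}$. Then
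\[
\Obs(G;A)\cong K_*\big(D\otimes(G\ltimes B)\big)\cong\mathbb{Z}[\theta]\otimes_{\mathbb{Z}}M\cong M\oplus M\neq0.
\]
The generator of $\mathbb{Z}$ acts on this group by $\theta$, and $1-\theta=-\theta^{-1}$ is a unit of $\mathbb{Z}[\theta]$. The Pimsner-Voiculescu sequence therefore gives $\Obs(\mathbb{Z}\times G;A)\cong K_*(\mathbb{Z}\ltimes(G\ltimes A))=0$.
\end{proof}

\end{document}
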